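\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\bS}{\mathbf S}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ext}{ext}
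\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\wid}{width}

\title{Fine differential inclusions and strong isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kirchheim, Spadaro and Sz\'ekelyhidi proved that a typical short map from an $n$-manifold to $\R^n$ preserves the length of all rectifiable curves. We extend this to every differential inclusion given by a continuous field of convex bodies. Along all rectifiable curves, the derivative of a typical solution is given by one Borel field of matrices with values in the closure of the rank-one extreme points. This closed set is optimal, and without convexity such solutions may fail to exist. When its matrices are injective we also control non-rectifiable curves and $\eps$-chains. As a consequence, typical short maps on complete manifolds are strong isometries in the sense of Gromov, and we characterize the short maps on compact subsets of $\R^n$ that extend to strong isometries.
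\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The flexibility that Nash \cite{Nash} and Kuiper \cite{Kuiper} discovered for $C^1$ isometric immersions is shared by the Lipschitz solutions of many differential inclusions
\begin{equation}\label{e:ae}
Du(x)\in K\quad\text{for a.e. }x\in\Omega\subset\R^n,\qquad K\subset\R^{m\times n}.
\end{equation}
Solutions can be produced by convex integration \cite{Gromov,MS} or by the Baire category method \cite{BF,DM,Kirchheim}. However, \eqref{e:ae} says little about null sets. For $K=O(n)$, a solution may be constant on a hypersurface. Gromov \cite[\S 2.4.10]{Gromov} therefore reserves the name \emph{isometry} for maps that preserve the length of every rectifiable curve.

Kirchheim, Spadaro and Sz\'ekelyhidi \cite{KSS} showed that this property is still typical. They proved that isometries are residual among the short (that is, $1$-Lipschitz) maps from a Riemannian $n$-manifold to $\R^n$, and they obtained similar results for the extension and restriction problems on compact subsets of $\R^n$. Their introduction leaves two matters open. First, they view isometries as solutions of a \emph{fine} differential inclusion, in which tangential derivatives on lower-dimensional sets are prescribed as well, and they expect that other inclusions can be solved in this sense. Second, they point out that their results and methods do not cover Gromov's \emph{strong isometries}, for which the distance is recovered from the images of $\eps$-chains.

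We address both. Here is the model case of our first result. Let $B\subset\R^{m\times n}$ be compact and convex with non-empty interior, and let $K$ be the closure of the set of points of $B$ that are not midpoints of rank-one segments in $B$. Then for the typical map $u$ with $Du\in B$ on a ball there is a Borel map $G$, with values in $K$, such that
\begin{equation}\label{e:fine}
(u\circ\gamma)'(t)=G(\gamma(t))\,\gamma'(t)\quad\text{for a.e. }t,\ \text{for every Lipschitz curve }\gamma .
\end{equation}
If $B$ is the set of linear contractions of $\R^n$, then $K=O(n)$ and $u$ is an isometry. No smaller closed set can replace $K$, even in \eqref{e:ae}. So for convex bodies the fine problem is exactly as flexible as the classical one. One might hope that this holds for all inclusions, but we give a counterexample with eight matrices. We also give a sufficient condition that does not involve convexity, and verify it for maps with prescribed singular values.

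The second result concerns convex bodies for which all matrices in $K$ are injective. We show that for the typical map, $\eps$-chains provide no shortcuts over rectifiable curves. This upgrades the three main theorems of \cite{KSS} to strong isometries (on complete manifolds). It also yields a necessary and sufficient condition for a short map on a compact set to extend to a strong isometry. For finite sets such an extension always exists, by a theorem of Brehm \cite{Brehm}.

\medskip

Let us compare with earlier work. The role of extreme points in \eqref{e:ae} is classical, see \cite{BF,DM,Kirchheim,Zhang}. Bate and Tak\'a\v c \cite{BT} study the tangential derivative of typical short maps on a rectifiable set, also for non-Euclidean norms. There the set is fixed in advance, whereas in \eqref{e:fine} one map serves all curves. Petrunin \cite[Theorem 1.2]{Petrunin} observed that Gromov's folding construction \cite[\S 2.4.11]{Gromov} approximates short maps into Euclidean space by strong isometries, which he calls intrinsic. Together with \cite[Lemma 2.3]{Petrunin}, this already implies Theorem \ref{t:iso} below for smooth compact domains and Euclidean targets. Folding is specific to isometries, and we do not use it.

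The argument of \cite{KSS} rests on the lower semicontinuity of length. For general $B$ this tool is not available, because $A\tau$ may lie in the interior of $B\tau$ although $A\in K$. We work instead with the \emph{width} of the graph of $u$ with respect to narrow cones, adapting a notion from the theory of non-differentiability sets \cite{ACP,AM}. From \cite[\S 5]{KSS} we take the idea of laminating in cells whose faces are transversal to the curves under consideration. The rank-one segments come from a convexity lemma (Lemma \ref{l:segments}) whose role is similar to that of the Carath\'eodory argument in \cite{DS}. To control chains we superpose laminates on overlapping cells, with amplitudes in quantitative general position, in the spirit of Thurston's jiggling \cite{Thurston}.

\section{Statement of the main results}

Throughout, $M$ and $N$ are connected smooth manifolds of dimensions $n$ and $m$ with continuous Riemannian metrics. The manifold $M$ may have a boundary, while $N$ is complete and has none. The space $C(M,N)$ carries the complete metric $\sup_x\min\{1,d_N(u(x),w(x))\}$. A property is \emph{typical} if it holds on a residual set.

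Let $J$ be the bundle of triples $(x,y,A)$ with $A:T_xM\to T_yN$ linear. For $\cK\subset J$ we write $\cK(x,y)$ for the fibre over $(x,y)$. We call $\cK$ locally bounded if its part over each compact subset of $M\times N$ is bounded. Let $\Omega\subset M$ be open.

\begin{definition}
A map $u$ is a \emph{fine solution} of $\cK$ in $\Omega$ if it is locally Lipschitz in $\Omega$ and there is a Borel field $G$, with $G(x)\in\cK(x,u(x))$ for every $x\in\Omega$, such that \eqref{e:fine} holds for all Lipschitz curves in $\Omega$.
\end{definition}

Apply \eqref{e:fine} to the coordinate lines of a $k$-dimensional $C^1$ submanifold $\Sigma\subset\Omega$. By Fubini's theorem, the tangential derivative of $u$ equals $G(x)|_{T_x\Sigma}$ at $\mathcal H^k$-a.e.\ $x\in\Sigma$. In particular $Du=G$ a.e.

Let $\de u(x)$ be Clarke's generalized differential: in charts, it is the intersection of all closed convex sets that contain $Du$ a.e.\ in some neighbourhood of $x$. Given an open set $\cU\subset J$, we call $u\in C(M,N)$ a \emph{subsolution} in $\Omega$ if it is locally Lipschitz there and $\de u(x)\subset\cU(x,u(x))$ for all $x\in\Omega$. A family $\cS$ of subsolutions is \emph{admissible} if it contains every subsolution that agrees with one of its members outside a compact subset of $\Omega$. We always write
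\[
\cX:=\text{the closure of $\cS$ in }C(M,N).
\]

A \emph{convex constraint} is a set $\cB\subset J$ whose fibres are compact convex sets with non-empty interior that depend continuously on $(x,y)$ in the Hausdorff distance. Its subsolutions are those of the open set $\cU$ with fibres $\inter\cB(x,y)$. For example, let $\Omega\subset\R^n$ be bounded, let $\cB\equiv B$ be constant, and let $u_0$ be affine with gradient in $\inter B$. If $\cS$ consists of the subsolutions equal to $u_0$ outside $\Omega$, then $\cX$ is the set of all solutions of the Dirichlet problem $Du\in B$ a.e., $u=u_0$ outside $\Omega$.

For a compact convex set $B$ of linear maps, the set of \emph{rank-one extreme points} is
\[
\ext_1B:=\{A\in B:\ \text{there is no $R$ of rank one with }A\pm R\in B\}.
\]
We denote by $\cK_\cB$ the closure in $J$ of $\{(x,y,A):A\in\ext_1\cB(x,y)\}$.

\begin{theorem}[Typical solutions]\label{t:convex}
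Let $\cB$ be a convex constraint and $\cS$ an admissible family of subsolutions in $\Omega$. Then the typical $u\in\cX$ is a fine solution of $\cK_\cB$ in $\Omega$.
\end{theorem}

No rank-one extreme point can be avoided:

\begin{proposition}\label{p:optimal}
In the setting of Theorem \ref{t:convex}, let $u\in\cS$, $x_0\in\Omega$ and $A\in\ext_1\cB(x_0,u(x_0))$, and let $O\subset J$ be a neighbourhood of $(x_0,u(x_0),A)$. Then every neighbourhood of $u$ in $\cX$ contains a non-empty open set of maps $w$ that satisfy $(x,w(x),Dw(x))\in O$ on a set of positive measure.
\end{proposition}

For a constant body $B$ and a compact set $K\subset B$ this gives a dichotomy. If $K\supset\ext_1B$, the fine solutions of $K$ are residual in $\cX$. Otherwise even the solutions of \eqref{e:ae} are nowhere dense.

\medskip

We turn to chains. An \emph{$\eps$-chain} is a sequence $x_0,\dots,x_l$ with $d_M(x_{i-1},x_i)\le\eps$, and its \emph{cost} for $u$ is $\sum_id_N(u(x_{i-1}),u(x_i))$. For $Z\subset M$ put
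\[
d^Z_u(x,y):=\lim_{\eps\to0}\ \inf\{\text{costs of $\eps$-chains in $Z$ from $x$ to $y$}\},\qquad d_u:=d_u^M,
\]
with $\inf\emptyset=\infty$. The map $u$ is a \emph{strong isometry} if $d_u=d_M$. We denote length by $\ell$.

\begin{theorem}[Typical strong solutions]\label{t:strong}
In the setting of Theorem \ref{t:convex}, assume that all linear maps in $\cK_\cB$ are injective. Then the typical $u\in\cX$ has the following two properties.
\begin{itemize}
\item[(i)] Every continuous curve $\gamma:[0,1]\to\Omega$ with $\ell(u\circ\gamma)<\infty$ is rectifiable.
\item[(ii)] For every compact $Z\subset\Omega$ and all $x,y\in Z$,
\[
d^Z_u(x,y)=\inf\{\ell(u\circ\gamma):\ \gamma\text{ a rectifiable curve in $Z$ from $x$ to $y$}\}.
\]
\end{itemize}
\end{theorem}

The next three theorems strengthen Theorems 2.4, 2.2 and 2.3 of \cite{KSS}, respectively. In all of them $m\ge n$. We call \emph{locally strictly short} the subsolutions of the constraint $|A|\le1$, where $|A|$ is the operator norm.

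\begin{theorem}[Typical isometries]\label{t:iso}
In the closure of the locally strictly short maps $M\to N$, the typical map preserves the length, finite or infinite, of every continuous curve. If $M$ is complete, the typical map is a strong isometry. For $N=\R^m$ the closure consists of all short maps.
\end{theorem}

Let $C\subset\R^n$ be compact, $g:C\to\R^m$ short and $\eps>0$. Define the \emph{price} of a step from $p\in\R^n$ to $q\in\R^n$ to be $|g(p)-g(q)|$ if $p,q\in C$ and $|p-q|\le\eps$, and $|p-q|$ otherwise. Let $\rho_{g,\eps}(x,y)$ be the infimum of the total price of finite sequences from $x$ to $y$, and let $\rho_g:=\sup_{\eps>0}\rho_{g,\eps}$. These are pseudometrics on $\R^n$, bounded by the Euclidean distance.

\begin{theorem}[Typical extension]\label{t:ext}
Let $K\subset\R^n$ be non-empty and compact, and let $f:K\to\R^m$ be short. Let $C$ be the set of points at which all short extensions $F:\R^n\to\R^m$ of $f$ agree, and let $\bar f:C\to\R^m$ be their common value. Then $C$ is compact, and $d_F\le\rho_{\bar f}$ for every short extension $F$. The typical short extension preserves the length of every continuous curve in $\R^n\setminus C$ and satisfies
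\[
d_F=\rho_{\bar f}.
\]
In particular, $f$ extends to a strong isometry of $\R^n$ if and only if $\rho_{\bar f}$ is the Euclidean distance, and then the typical extension is a strong isometry.
\end{theorem}

For $m=n$, the set $C$ is the explicit hull $C(f,K)$ of \cite[\S 4]{KSS}.

\begin{theorem}[Typical restriction]\label{t:res}
For every compact $K\subset\R^n$, the short maps $K\to\R^m$ that extend to strong isometries of $\R^n$ form a residual set.
\end{theorem}

Finally we drop convexity. Let $\cU\subset J$ be open and $\cK\subset J$ closed, both locally bounded. Consider the following \emph{transversal perturbation property}, stated in charts.
\begin{itemize}
\item[(T)] Suppose that $(x_j,y_j,A_j)\in\cU$ converge to $(x,y,A)\in J$, and that $V\subset\R^n$ is a linear subspace on which $A$ agrees with no element of $\cK(x,y)$. Then there are matrices $R_j$ of rank at most one with
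\[
[A_j-R_j,A_j+R_j]\subset\cU(x_j,y_j),\qquad \limsup_{j\to\infty}\big|R_j|_V\big|>0 .
\]
\end{itemize}
The $R_j$ are bounded, so (T) is unaffected by convergent changes of bases, and in particular by changes of charts. For $V=\R^n$ it is the usual perturbation property of the Baire method. For $V=\{0\}$ it says that $\cK(x,y)\neq\emptyset$.

\begin{theorem}\label{t:general}
Assume {\rm(T)}, and let $\cS$ be an admissible family of subsolutions of $\cU$ in $\Omega$. Then the typical $u\in\cX$ is a fine solution of $\cK$ in $\Omega$.
\end{theorem}

Theorem \ref{t:convex} is a special case. So is the following fine version of the problem of prescribed singular values $\sigma_1\ge\dots\ge\sigma_n$, whose classical version is treated in \cite{DM}.

\begin{corollary}\label{c:sing}
Let $m\ge n$ and $\lambda_1\ge\dots\ge\lambda_n>0$, and let $\cU$ be given by
\[
\sigma_1(A)\cdots\sigma_k(A)<\lambda_1\cdots\lambda_k,\qquad k=1,\dots,n.
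\]
For every admissible family, the typical $u\in\cX$ is a fine solution of $\sigma_i(Du)=\lambda_i$, $i=1,\dots,n$. In particular $\lambda_n\ell(\gamma)\le\ell(u\circ\gamma)\le\lambda_1\ell(\gamma)$ for all rectifiable curves in $\Omega$.
\end{corollary}

We do not claim that (T) is necessary. But some condition beyond classical flexibility is needed. Let $K_\eps$ denote the set of matrices whose entries differ by at most $\eps$ from those of an element of $K$.

\begin{proposition}\label{p:counter}
There are a set $K\subset\R^{3\times2}$ of eight matrices and $\eps>0$ with the following property. On $\Omega=(-2,2)^2$ the zero map is a uniform limit of Lipschitz solutions of \eqref{e:ae}, but no fine solution of $K_\eps$ satisfies $\sup|u|\le\eps$.
\end{proposition}

\section{Approximate fine solutions}\label{s:approx}

In this section $\cU$ is open and locally bounded, and $\cS$ is admissible. We fix countable atlases of $M$ and $N$. A chart of $M$ identifies its domain with a relatively open subset of $\HH$, which stands for $\R^n$ or for a closed half-space. A ball is \emph{rational} if its centre and radius are rational, and $B_r(x)$ denotes an open ball.

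A \emph{box} is a pair $(Q,P)$ of the following kind. The set $Q\subset\Omega$ lies in a chart of $M$ and is the intersection of $\HH$ with a closed rational ball. The set $P$ is an open rational ball whose closure lies in a chart of $N$. Within a box we use Euclidean coordinates. The set
\[
\cX(Q,P):=\{u\in\cX:\ u(Q)\subset P\}
\]
is open in $\cX$. The subsolutions in it are uniformly Lipschitz on the convex set $Q$. Hence all maps in $\cX$ are locally Lipschitz in $\Omega$.

\subsection{Smoothing}

\begin{lemma}\label{l:smooth}
The maps of $\cS\cap\cX(Q,P)$ that are smooth near $Q$ are dense in $\cX(Q,P)$.
\end{lemma}

\begin{proof}
Let $u\in\cS\cap\cX(Q,P)$. Take a cut-off $0\le\chi\le1$ that equals $1$ near $Q$ and is supported in a small neighbourhood of $Q$. Let $u_\eps$ be a mollification of $u$, with a one-sided kernel if $\HH$ is a half-space. The map $w:=u+\chi(u_\eps-u)$ satisfies
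\[
Dw=(1-\chi)Du+\chi Du_\eps+O(\eps).
\]
For each $x$ in the support of $\chi$, choose a compact convex neighbourhood $E\subset\cU(x,u(x))$ of $\de u(x)$. In a fixed neighbourhood of $x$, both $Du$ and $Du_\eps$ lie in $E$ a.e.\ when $\eps$ is small. Since $\cU$ is open, compactness shows that $w$ is a subsolution for small $\eps$. So $w\in\cS$, and $w\to u$.
\end{proof}

\subsection{Width}
Let $S\subset\R^n\times\R^m$ be a closed ball disjoint from $\{0\}\times\R^m$. An \emph{$S$-fragment} of $u$ in a set $W$ is a map $\gamma:T\to W$, with $T\subset\R$ compact, such that
\begin{equation}\label{e:fragment}
\big(\gamma(t)-\gamma(s),\,u(\gamma(t))-u(\gamma(s))\big)\in(t-s)\,S
\end{equation}
for all $s,t\in T$. For compact $W$, let $\wid_S(u,W)$ be the supremum of $\cL^1(T)$ over all $S$-fragments of $u$ in $W$. The width is subadditive in $W$.

\begin{lemma}\label{l:width}
Let $S\subset B_\theta((\tau,v))$ with $|\tau|=1$ and $0<\theta<1$.
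\begin{itemize}
\item[(a)] If $|\xi|=1$ and $|\xi\cdot\tau|\ge2\theta$, then $\wid_S(u,W)\le\theta^{-1}\cL^1(\{\xi\cdot x:x\in W\})$.
\item[(b)] If $u$ is $C^1$ near $W$ and $|Du\,\tau-v|>(1+|Du|)\theta$ on $W$, then $\wid_S(u,W)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), every fragment satisfies $|\xi\cdot\gamma(t)-\xi\cdot\gamma(s)|\ge\theta|t-s|$. In (b), an accumulation point $t$ of $T$ would give $(\tau',v')\in S$ with $v'=Du(\gamma(t))\tau'$. The hypothesis excludes this, so $T$ is finite.
\end{proof}

\begin{definition}
Let $\bS=(S_1,\dots,S_k)$ be a tuple of balls as above and $\eps>0$. We denote by $F_\eps(Q,P,\bS)$ the set of $u\in\cX(Q,P)$ for which $Q$ is a union of compact sets $W_1,\dots,W_k$ with $\wid_{S_i}(u,W_i)<\eps$ for all $i$.
\end{definition}

\subsection{Openness}

\begin{lemma}\label{l:open}
The set $F_\eps(Q,P,\bS)$ is open.
\end{lemma}

\begin{proof}
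It suffices to show that $\wid_S(u,W)\ge\eps$ whenever $u_j\to u$ and $\wid_S(u_j,W)\ge\eps$. Choose $S$-fragments $\gamma_j:T_j\to W$ of $u_j$ with $\min T_j=0$ and $\cL^1(T_j)\ge\eps-1/j$. The $T_j$ are uniformly bounded, because $W$ is bounded and $S$ avoids $\{0\}\times\R^m$. So a subsequence of the graphs of the $\gamma_j$ converges in the Hausdorff distance.

Any two points $(t,x)$, $(s,x')$ of the limit satisfy $(x-x',u(x)-u(x'))\in(t-s)S$. The limit is therefore the graph of an $S$-fragment of $u$ in $W$, defined on $T=\lim T_j$. Every neighbourhood of $T$ contains $T_j$ for large $j$, whence $\cL^1(T)\ge\eps$.
\end{proof}

\section{Rank-one segments}\label{s:segments}

Here we verify (T) in two cases. This reduces Theorem \ref{t:convex} and Corollary \ref{c:sing} to Theorem \ref{t:general}. We set $\nu:=mn$.

\subsection{Convex constraints}

\begin{lemma}\label{l:segments}
Let $B\subset\R^{m\times n}$ be compact and convex, and let $A\in B$. There are matrices $R_1,\dots,R_\nu$ of rank at most one such that
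\[
A+R_1+\dots+R_\nu\in\ext_1B\qquad\text{and}\qquad A\pm2^{-\nu}R_l\in B\quad\text{for all }l.
\]
\end{lemma}

\begin{proof}
For $A'\in B$ consider the linear space
\begin{equation}\label{e:L}
L(A'):=\{X:\ A'\pm tX\in B\text{ for some }t>0\}.
\end{equation}
Put $A_0:=A$. If $A_{l-1}\notin\ext_1B$, take $R\in L(A_{l-1})$ of rank one and the largest $t$ with $A_{l-1}\pm tR\in B$. At one of its ends this segment cannot be prolonged in $B$. Call that end $A_l$, and put $R_l:=A_l-A_{l-1}$. Then $R_l\in L(A_{l-1})\setminus L(A_l)$. Moreover,
\begin{equation}\label{e:half}
A_l\pm X\in B\quad\Longrightarrow\quad A_{l-1}\pm\tfrac12X=\tfrac12(A_l\pm X)+\tfrac12(A_{l-1}-R_l)\in B .
\end{equation}
Thus $L(A_l)$ is a proper subspace of $L(A_{l-1})$, and we reach $\ext_1B$ after at most $\nu$ steps. Set the remaining $R_l$ equal to zero. Since $A_{l-1}\pm R_l\in B$, repeated use of \eqref{e:half} gives $A\pm2^{1-l}R_l\in B$.
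\end{proof}

\begin{lemma}\label{l:Tconvex}
For a convex constraint $\cB$, the pair $(\cU,\cK_\cB)$ satisfies {\rm(T)}.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:segments} to $A_j\in\cB(x_j,y_j)$ to get $R_{j,1},\dots,R_{j,\nu}$. Put $R_j:=2^{-\nu-1}R_{j,l}$, where $l$ maximizes $\big|R_{j,l}|_V\big|$. As $A_j$ is an interior point, $[A_j-R_j,A_j+R_j]\subset\inter\cB(x_j,y_j)$. If $R_j|_V\to0$, then any limit point of $A_j+\sum_lR_{j,l}$ lies in $\cK_\cB(x,y)$ and agrees with $A$ on $V$. This contradicts the hypothesis of (T).
\end{proof}

\subsection{Prescribed singular values}

\begin{lemma}\label{l:Tsing}
The set $\cU$ of Corollary \ref{c:sing} and $\cK=\{\sigma_i(A)=\lambda_i\text{ for all }i\}$ satisfy {\rm(T)}.
\end{lemma}

\begin{proof}
We pass to a subsequence and use convergent orthonormal bases of singular vectors. So we may assume that $A_j$ and $A=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$ are diagonal, with non-increasing non-negative entries. Since $A$ and $\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ differ on $V$, there is $i$ with $\sigma_i\ne\lambda_i$ and $e_i\notin V^\perp$.

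Call $k\in\{0,\dots,n\}$ \emph{tight} if $\sigma_1\cdots\sigma_k=\lambda_1\cdots\lambda_k$. Let $a$ be the largest tight index below $i$. Let $b$ be the smallest tight index with $b\ge i$, or $b=n$ if there is none. If $b$ is tight, then $b\ge a+2$, because $\sigma_i\neq\lambda_i$. Comparing consecutive products gives
\[
\sigma_a\ge\lambda_a\ge\lambda_{a+1}>\sigma_{a+1}\ \text{ if }a\ge1,\qquad
\sigma_b>\lambda_b\ge\lambda_{b+1}\ge\sigma_{b+1}\ \text{ if }b<n.
\]
Choose $l\in\{a+1,\dots,b\}$, with $l\ne i$ if $b$ is tight, and consider $A_j+t\,e_l\otimes e_i$. Only the block with indices $a+1,\dots,b$ is changed. For $|t|\le t_0$ small and $j$ large, the two gaps show that its singular values still occupy the positions $a+1,\dots,b$.

The product of the $k$ largest singular values is therefore unchanged for $k\le a$. If $b$ is tight it is also unchanged for $k\ge b$, since the determinant of the block is unchanged. The remaining $k$ are not tight, and for them the strict inequality holds by continuity if $t_0$ is small and $j$ is large. So $R_j=t_0\,e_l\otimes e_i$ works for large $j$.
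\end{proof}

\section{Density}\label{s:density}

In this section we assume (T) and prove Theorem \ref{t:general}.

\subsection{Transversal lamination}

\begin{proposition}\label{p:density}
Fix charts around $x_0\in\Omega$ and $y_0\in N$. Let $p_i=(\tau_i,v_i)\in\R^n\times\R^m$, $i=1,\dots,k$, with $k\ge1$ and $|\tau_i|=1$. Suppose that no $A\in\cK(x_0,y_0)$ satisfies $A\tau_i=v_i$ for all $i$. Then there is $\theta\in(0,1)$ such that $F_\eps(Q,P,\bS)$ is dense in $\cX(Q,P)$ for every $\eps>0$, provided that
\[
Q\subset B_\theta(x_0),\qquad P\subset B_\theta(y_0),\qquad S_i\subset B_\theta(p_i)\quad\text{for all }i.
\]
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: choice of $\theta$.}
There are $\Lambda\ge1$ and $\delta\in(0,1)$ with the following property. If $(x,y,A)\in\cU$ and $|x-x_0|,|y-y_0|<\delta$, then $|A|\le\Lambda$. If moreover $\max_i|A\tau_i-v_i|<\delta$, then there is $R$ of rank one with $[A-R,A+R]\subset\cU(x,y)$ and $\max_i|R\tau_i|\ge\delta$. Indeed, the first claim is local boundedness. If the second failed for all $\delta=1/j$, a convergent subsequence of counterexamples would violate (T) for $V=\operatorname{span}\{\tau_1,\dots,\tau_k\}$.

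Consequently, for every $(x,y,A)\in\cU$ with $|x-x_0|,|y-y_0|<\delta$ there are an index $i$ and a matrix $R=a\otimes\xi$, $|\xi|=1$, such that
\begin{equation}\label{e:choice}
[A-R,A+R]\subset\cU(x,y),\qquad|\xi\cdot\tau_i|\ge\frac\delta\Lambda,\qquad|(A\pm R)\tau_i-v_i|\ge\frac\delta2 .
\end{equation}
If $|A\tau_i-v_i|\ge\delta/2$ for some $i$, take $a=0$ and $\xi=\tau_i$. Otherwise take the matrix $R$ above and an index with $|R\tau_i|\ge\delta$, and note that $|a|=|R|\le\Lambda$. We set
\[
\theta:=\frac{\delta}{10\Lambda\sqrt n}.
\]

\noindent\textbf{Step 2: cells.}
By Lemma \ref{l:smooth} it suffices to approximate a map $u\in\cS\cap\cX(Q,P)$ that is smooth near $Q$. Choose an orthonormal basis $b_1,\dots,b_n$ with $b_j\cdot\tau_1=1/\sqrt n$ for all $j$. The hyperplanes $b_j\cdot x\in r\Z$ divide $\R^n$ into closed cubes of side $r$. We keep the finitely many cubes $q$ that meet $Q$.

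Apply \eqref{e:choice} to $(x,u(x),Du(x))$ for each $x\in Q$. Since $\cU$ is open and $Q$ is compact, we can fix $\alpha>0$ and a small $r>0$, and assign to each cube an index $i_q$ and a matrix $R_q=a_q\otimes\xi_q$, so that the following holds. We have $|\xi_q|=1$ and $|\xi_q\cdot\tau_{i_q}|\ge2\theta$, the map $u$ is smooth near $q\cap\HH\subset\Omega$, and for all $x\in q\cap\HH$
\begin{gather}
(x,u(x)+z,Du(x)+tR_q+E)\in\cU\quad\text{if }|t|\le1,\ |z|\le\alpha,\ |E|\le\alpha,\label{e:room}\\
|(Du(x)\pm R_q)\tau_{i_q}-v_{i_q}|\ge\delta/4.\label{e:away}
\end{gather}

\noindent\textbf{Step 3: lamination.}
Let $0<\kappa<\min\{r,1\}/4$. Take smooth cut-offs $0\le\chi_q\le1$, supported in the interior of $q$, with $\chi_q(x)=1$ if $x\in q$ and $\dist(x,\de q)\ge\kappa$. Take a smooth $1$-periodic function $h$ with $|h'|\le1$, and with $|h'(t)|=1$ if $\dist(t,\frac12\Z)\ge\kappa$. For $\mu\ge1$ put
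\[
w(x):=u(x)+\frac1\mu\sum_q\chi_q(x)\,h(\mu\,\xi_q\cdot x)\,a_q .
\]
On $q$ we have $Dw=Du+\chi_qh'(\mu\,\xi_q\cdot x)R_q+O(1/\mu)$ for fixed $\kappa$. By \eqref{e:room}, $w\in\cS\cap\cX(Q,P)$ for large $\mu$, and $w\to u$ as $\mu\to\infty$.

\smallskip
\noindent\textbf{Step 4: widths.}
The set $Q$ is covered by the compact sets
\begin{align*}
X_j&:=\{x\in Q:\ \dist(b_j\cdot x,r\Z)\le\kappa\},\qquad j=1,\dots,n,\\
Y_q&:=\{x\in Q\cap q:\ \dist(\mu\,\xi_q\cdot x,\tfrac12\Z)\le\kappa\},\\
Y_q'&:=\{x\in Q\cap q:\ \dist(x,\de q)\ge\kappa,\ \dist(\mu\,\xi_q\cdot x,\tfrac12\Z)\ge\kappa\}.
\end{align*}
By Lemma \ref{l:width}(a), the $S_1$-width of $X_j$ and the $S_{i_q}$-width of $Y_q$ are at most $C\kappa$, with $C$ independent of $\kappa$ and $\mu$. On $Y'_q$ we have $Dw=Du\pm R_q$ and $(1+|Dw|)\theta\le2\Lambda\theta<\delta/4$. So \eqref{e:away} and Lemma \ref{l:width}(b) give $\wid_{S_{i_q}}(w,Y'_q)=0$.

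Put the sets $X_j$ into $W_1$, and put $Y_q$ and $Y_q'$ into $W_{i_q}$. The number of cubes does not depend on $\kappa$ or $\mu$. Choosing first $\kappa$ small and then $\mu$ large, we obtain $w\in F_\eps(Q,P,\bS)$ as close to $u$ as we wish.
\end{proof}

\subsection{Proof of Theorem \ref{t:general}}
We use only rational balls $S$. Call $(Q,P,\bS)$ \emph{good} if $F_\eps(Q,P,\bS)$ is dense in $\cX(Q,P)$ for every $\eps>0$. There are countably many good triples. By Lemma \ref{l:open}, the typical $u\in\cX$ satisfies
\begin{equation}\label{e:typical}
u\in F_{2^{-j}}(Q,P,\bS)\quad\text{for all $j\in\N$ and all good triples with }u(Q)\subset P.
\end{equation}
We show that such a map is a fine solution.

Fix a pair of charts. Let $\Omega_0$ be the open set of points $x\in\Omega$ in the first chart with $u(x)$ in the second. It suffices to construct $G$ on $\Omega_0$: we can then enumerate the pairs of charts and use at each point the first pair available.

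\smallskip
\noindent\textbf{Step 1: negligible sets.}
For a good triple in these charts with $u(Q)\subset P$, let $W_1^j,\dots,W_k^j$ be the sets given by \eqref{e:typical}. The Borel sets $Z_i:=\limsup_jW_i^j$ cover $Q$. For every $S_i$-fragment $\gamma$ of $u$ in $\Omega_0$ we have $\cL^1(\gamma^{-1}(W_i^j))<2^{-j}$, so $\gamma^{-1}(Z_i)$ is a null set.

For a ball $S$, let $Z_S$ be the union of all the sets $Z_i$ obtained in this way with $S_i=S$. Then $Z_S$ is Borel, and $\gamma^{-1}(Z_S)$ is null for every $S$-fragment $\gamma$. For $x\in\Omega_0$ define
\[
\Theta(x):=\{(\tau,v):|\tau|=1\}\setminus\bigcup\{\inter S:\ x\in Z_S\}.
\]

\noindent\textbf{Step 2: derivatives along curves lie in $\Theta$.}
Let $\gamma$ be a curve in $\Omega_0$ parametrized by Euclidean arc length, and put $p(t):=(\gamma'(t),(u\circ\gamma)'(t))$. Fix $S$. Let $T_l$ be the closed set of those $t$ for which \eqref{e:fragment} holds whenever $|s-t|<1/l$. It is a finite union of domains of $S$-fragments, and every $t$ with $p(t)\in\inter S$ belongs to some $T_l$. Hence $\gamma(t)\notin Z_S$ for a.e.\ $t$ with $p(t)\in\inter S$. Since there are countably many $S$,
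\begin{equation}\label{e:Theta}
p(t)\in\Theta(\gamma(t))\quad\text{for a.e. }t.
\end{equation}

\noindent\textbf{Step 3: $\Theta(x)$ lies in the graph of one matrix.}
We claim that the compact set
\[
\Gamma(x):=\{A\in\cK(x,u(x)):\ A\tau=v\text{ for all }(\tau,v)\in\Theta(x)\}
\]
is non-empty. Take $u_j\in\cS$ with $u_j\to u$ and $A_j\in\de u_j(x)$. Applying (T) with $V=\{0\}$ to a convergent subsequence, we find $\cK(x,u(x))\ne\emptyset$.

If $\Gamma(x)$ were empty, compactness would give $p_1,\dots,p_k\in\Theta(x)$ that satisfy the hypothesis of Proposition \ref{p:density} at $(x,u(x))$. So there would be a good triple with $x\in Q$, $u(Q)\subset P$ and $p_i\in\inter S_i$. By Step 1, $x\in Z_{S_i}$ for some $i$. This contradicts $p_i\in\Theta(x)$.

\smallskip
\noindent\textbf{Step 4: selection.}
A matrix $A\in\cK(x,u(x))$ lies in $\Gamma(x)$ if and only if, for every $l\in\N$, the compact set
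\[
\{(\tau,A\tau+z):\ |\tau|=1,\ 1/l\le|z|\le l\}
\]
is covered by the interiors of finitely many $S$ with $x\in Z_S$. For a fixed finite family of balls, being covered is an open condition on $A$. So $\{(x,A):A\in\Gamma(x)\}$ is a Borel set with non-empty compact sections. Such a set admits a Borel selection $G$ \cite[Theorem 18.18]{Kechris}.

By \eqref{e:Theta}, $G$ satisfies \eqref{e:fine} for curves parametrized by arc length, and hence for all Lipschitz curves. This proves Theorem \ref{t:general}. Theorem \ref{t:convex} and Corollary \ref{c:sing} follow by Lemmas \ref{l:Tconvex} and \ref{l:Tsing}.\qed

\section{Typical strong solutions}\label{s:strong}

We now prove Theorem \ref{t:strong}, whose hypotheses are in force in this section. A chain of small cost can be arbitrarily long in the domain. So we can no longer ignore the thin regions where a laminate is cut off, and we need approximations that are non-degenerate everywhere.

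\subsection{Non-degenerate approximation}

\begin{proposition}\label{p:nondeg}
For every box $(Q,P)$ there is $c>0$ such that the following maps $w\in\cS\cap\cX(Q,P)$ are dense in $\cX(Q,P)$: those for which $Q$ is a finite union of sets on each of which
\[
|w(x)-w(x')|\ge c\,|x-x'|.
\]
\end{proposition}

\begin{proof}
Let $\Delta(A)$ be the vector of $n\times n$ minors of $A$, so that $|\Delta(A)|=\sigma_1(A)\cdots\sigma_n(A)$. By compactness there are $\Lambda,c_0>0$ such that, over $Q\times\bar P$, we have $|A|\le\Lambda$ on $\cB$ and $|\Delta(A)|\ge c_0$ on $\cK_\cB$. Put
\[
s_0:=\frac{2^{-\nu}}{2^{n+1}\nu}.
\]
Let $u\in\cS\cap\cX(Q,P)$ be smooth near $Q$. The construction depends on a small parameter $r>0$, and $o(1)$ refers to $r\to0$.

\smallskip
\noindent\textbf{Step 1: overlapping laminates.}
For $z\in\Z^n$ let
\[
q_z:=rz+(-r,r)^n,\qquad q_z':=rz+[-r/2,r/2]^n .
\]
We use only those $z$ for which $q_z$ meets $Q$. Pick $x_z\in q_z\cap Q$ and put $A_z:=Du(x_z)$. Lemma \ref{l:segments}, applied to $A_z\in\cB(x_z,u(x_z))$, gives matrices $R_{z,l}=a_{z,l}\otimes\xi_{z,l}$ with $|\xi_{z,l}|=1$ and $|a_{z,l}|\le2^\nu\Lambda$. Define the piecewise affine functions
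\[
\ph_{z,l}(x):=\min\big\{\dist(\xi_{z,l}\cdot x,\,r^2\Z),\ r\,(r-|x-rz|_\infty)^+\big\}.
\]
They vanish outside $q_z$. Their gradient is either $\pm\xi_{z,l}$ or of length at most $r$. On $q'_z$ the minimum equals its first entry, so there the gradient is $\pm\xi_{z,l}$. For amplitudes $s_{z,l}\in[0,s_0]$, to be chosen in Step 3, set
\[
w:=u+\sum_{z,l}s_{z,l}\,\ph_{z,l}\,a_{z,l}.
\]
Each point lies in at most $2^n$ of the cubes $q_z$. Hence $w=u+o(1)$ and, almost everywhere,
\begin{equation}\label{e:X}
Dw=Du+X+o(1),\qquad X=\sum_{z,l}\eta_{z,l}\,s_{z,l}\,R_{z,l}.
\end{equation}
Here $\eta_{z,l}=\eta_{z,l}(x)\in\{-1,0,1\}$ vanishes outside $q_z$ and is non-zero on $q_z'$.

\smallskip
\noindent\textbf{Step 2: $w$ is a subsolution.}
There is $\alpha>0$ such that $\cB(x,y)$ contains the ball of radius $\alpha$ about $Du(x)$ for all $x$ near $Q$ and $|y-u(x)|\le\alpha$. The sum $X$ has at most $2^n\nu$ non-zero terms. By the choice of $s_0$, the matrix $Du(x)+2X$ is therefore a convex combination of $Du(x)$ and matrices $Du(x)+tR_{z,l}$ with $x\in q_z$ and $|t|\le2^{-\nu}$. Since $A_z+tR_{z,l}\in\cB(x_z,u(x_z))$, it lies within $o(1)$ of $\cB(x,w(x))$. Now
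\[
Dw=\tfrac12Du+\tfrac12(Du+2X)+o(1).
\]
So for small $r$, the ball of radius $\alpha/4$ about $Dw(x)$ lies in $\cB(x,w(x))$ for a.e.\ $x$ in a fixed neighbourhood of $Q$. By convexity and continuity of $\cB$, we conclude that $w\in\cS$.

\smallskip
\noindent\textbf{Step 3: choice of the amplitudes.}
Fix $z_0$ and a pattern $(\eta_{z,l})$ of values in $\{-1,0,1\}$, indexed by $|z-z_0|_\infty\le1$ and $l\le\nu$, with $\eta_{z_0,l}\ne0$ for all $l$. Consider the vector-valued polynomial
\[
p(s):=\Delta\Big(A_{z_0}+\sum_{z,l}\eta_{z,l}\,s_{z,l}\,R_{z,l}\Big).
\]
It is affine in each variable, because the $R_{z,l}$ have rank at most one. Let $\|p\|$ be the maximum of $|p|$ when all variables range over $[-1,1]$. Evaluating at $s_{z_0,l}=\eta_{z_0,l}$, with the other variables equal to zero, we find $\|p\|\ge c_0$.

As $z_0$ and the pattern vary we get a finite family of polynomials. Each involves at most $3^n\nu$ variables, and each variable occurs in at most $k_0:=3^n\cdot3^{3^n\nu}$ of them. Put $g:=s_0/k_0$. We fix the variables one after another, choosing among the $k_0+1$ values $0,g,\dots,k_0g$.

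Suppose that $p|_{t}$ and $p|_{t'}$ arise from $p$ by giving one variable two different such values. Affine extrapolation yields
\[
\|p\|\le\frac4g\max\{\|p|_t\|,\|p|_{t'}\|\}.
\]
So for each polynomial at most one value $t$ gives $\|p|_t\|<\frac g4\|p\|$. We can therefore always choose a value for which this happens to none of the polynomials. When all variables are fixed, every polynomial of the family satisfies
\begin{equation}\label{e:c1}
|p(s)|\ge c_1:=c_0\,(g/4)^{3^n\nu}.
\end{equation}

\noindent\textbf{Step 4: conclusion.}
Put $c:=\frac12c_1(2\Lambda)^{1-n}$, which depends neither on $u$ nor on $r$. Divide each $q'_{z_0}$ into finitely many convex polytopes on which all $\ph_{z,l}$ are affine. Only the indices with $|z-z_0|_\infty\le1$ contribute there. On each polytope $X$ is constant and $|A_{z_0}+X|\le2\Lambda$, so \eqref{e:c1} gives $\sigma_n(A_{z_0}+X)\ge2c$. For small $r$, \eqref{e:X} gives $|Dw-A_{z_0}-X|\le c$. Hence $|w(x)-w(x')|\ge c|x-x'|$ on the intersection of the polytope with $Q$, which is convex. These sets cover $Q$.
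\end{proof}

\subsection{Chains}
The following observation is a variant of the shortening of chains in \cite[Lemma 2.3]{Petrunin}.

\begin{lemma}\label{l:blocks}
Let $E_1,\dots,E_k$ be sets. Every finite sequence of points splits into consecutive blocks of two kinds. There are at most $k$ blocks of the first kind, whose first and last points lie in a common $E_j$. There are at most $k+1$ blocks of the second kind, which avoid $\bigcup_jE_j$.
\end{lemma}

\begin{proof}
Follow the sequence until it first meets some $E_j$. Form a block from that point to the last visit to $E_j$, and continue after it. No index $j$ is used twice.
\end{proof}

\subsection{Proof of Theorem \ref{t:strong}}
\noindent\textbf{Step 1: a residual set.}
Fix a box, and let $c$ be given by Proposition \ref{p:nondeg}. For $u\in\cX(Q,P)$ put
\[
I_\eps(u):=\inf\Big(\sum_{i=1}^l|u(x_i)-u(x_{i-1})|-c\,|x_l-x_0|\Big)\le0,
\]
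where the infimum runs over the Euclidean $\eps$-chains in $Q$. It does not decrease as $\eps\downarrow0$.

Cover $Q$ by $k$ sets of diameter at most $\eps$, apply Lemma \ref{l:blocks}, and keep only the first and last point of each block. This gives an $\eps$-chain with the same endpoints, at most $2k$ points and no larger sum. Therefore $I_\eps$ is continuous in $u$.

If $w$ is as in Proposition \ref{p:nondeg}, with $k'$ pieces, then Lemma \ref{l:blocks} applied to the pieces gives $I_\eps(w)\ge-ck'\eps$. So the open sets $\{\sup_\eps I_\eps>-1/j\}$ are dense in $\cX(Q,P)$. It follows that the typical $u\in\cX$ satisfies $I_\eps(u)\to0$ as $\eps\to0$, in every box with $u(Q)\subset P$.

Fix such a map and a compact set $Z\subset\Omega$. Cover $Z$ by the interiors in $M$ of finitely many sets $Q$ from such boxes. On each of these boxes the Euclidean and Riemannian distances are comparable. So there are $c',r_0>0$ and a function $\omega(\eps)\to0$ such that every $\eps$-chain in $Z$ that stays within distance $2r_0$ of $x_0$ costs at least $c'd_M(x_0,x_l)-\omega(\eps)$. An arbitrary chain can be stopped at its first point at distance at least $r_0$ from $x_0$. Thus for $\eps\le r_0$, every $\eps$-chain in $Z$ satisfies
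\begin{equation}\label{e:coercive}
\text{cost}\ \ge\ c'\min\{r_0,d_M(x_0,x_l)\}-\omega(\eps).
\end{equation}

\noindent\textbf{Step 2: proof of (i).}
Take for $Z$ the image of $\gamma$, and sample $\gamma$ more and more finely. Then \eqref{e:coercive} gives
\[
c'\min\{r_0,d_M(\gamma(s),\gamma(t))\}\le\ell(u\circ\gamma|_{[s,t]}).
\]
Summing over fine partitions, we get $c'\ell(\gamma)\le\ell(u\circ\gamma)$.

\smallskip
\noindent\textbf{Step 3: proof of (ii).}
The inequality $\le$ follows by sampling curves. Conversely, let $L:=d_u^Z(x,y)<\infty$, and take $\eps_j$-chains in $Z$ from $x$ to $y$ with $\eps_j\to0$ and costs tending to $L$. For $t\in[0,L+1]$ let $\gamma_j(t)$ be the last point of the $j$-th chain at which the accumulated cost is at most $t$.

Single steps cost $o(1)$ as $j\to\infty$, so the part of the chain between $\gamma_j(s)$ and $\gamma_j(t)$ costs at most $|t-s|+o(1)$. By \eqref{e:coercive} and the triangle inequality,
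\begin{align*}
c'\min\{r_0,d_M(\gamma_j(s),\gamma_j(t))\}&\le|t-s|+o(1),\\
d_N\big(u(\gamma_j(s)),u(\gamma_j(t))\big)&\le|t-s|+o(1).
\end{align*}
Likewise $\gamma_j(0)\to x$. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly to a Lipschitz curve $\gamma$ in $Z$. It starts at $x$, it equals $y$ on $[L,L+1]$, and $u\circ\gamma$ is $1$-Lipschitz. Hence $\ell(u\circ\gamma)\le L$.\qed

\section{Strong isometries of Riemannian manifolds}\label{s:iso}

Let $m\ge n$ and $\cB=\{|A|\le1\}$. Suppose that $A\in\cB(x,y)$ has a singular value $\sigma<1$, with unit singular vectors $e\in T_xM$ and $e'\in T_yN$. Then $|A\pm(1-\sigma)e'\otimes e|\le1$. So $\cK_\cB$ consists of linear isometric embeddings.

By Theorems \ref{t:convex} and \ref{t:strong}(i), for any admissible family the typical $u\in\cX$ preserves the length of every continuous curve in $\Omega$. Moreover, for every compact $Z\subset\Omega$ there is a function $\omega_Z(\eps)\to0$ such that every $\eps$-chain $x_0,\dots,x_l$ in $Z$ satisfies
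\begin{equation}\label{e:isochain}
\text{cost}\ \ge\ d_M(x_0,x_l)-\omega_Z(\eps).
\end{equation}
Otherwise there would be $\kappa>0$ and $\eps_j$-chains in $Z$, with $\eps_j\to0$, whose endpoints converge to some $x,y$ and whose costs are at most $d_M(x,y)-\kappa$. Adding $x$ and $y$ to these chains gives $d_u^Z(x,y)<d_M(x,y)$. This contradicts Theorem \ref{t:strong}(ii).

\begin{proof}[Proof of Theorem \ref{t:iso}]
Take $\Omega=M$, and let $\cS$ consist of all subsolutions. The first claim has just been proved. Since $u$ is short and $d_M$ is a length metric, $d_u\le d_M$.

If $M$ is complete, the closed ball $Z$ of radius $d_M(x,y)+1$ about $x$ is compact. Stop an $\eps$-chain from $x$ to $y$, with $\eps\le1$, at its first point at distance at least $d_M(x,y)$ from $x$. The stopped chain lies in $Z$, and \eqref{e:isochain} gives $d_u(x,y)\ge d_M(x,y)$.

For the last claim we use the approximation of \cite[Lemma 8.1]{KSS}. Let $u:M\to\R^m$ be short. After a translation, $u(x_0)=0$ for some $x_0$. With $d:=d_M(\cdot,x_0)$ and $0<\eps<1$, the map $(1-\frac{\eps}{1+d})u$ is within $\eps$ of $u$. Its differential has norm at most $1-\eps(1+d)^{-2}$.
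\end{proof}

\section{Typical extensions}\label{s:ext}

We prove Theorem \ref{t:ext}. Recall Kirszbraun's theorem: a Lipschitz map from a subset of $\R^n$ to $\R^m$ extends to $\R^n$ with the same constant \cite[2.10.43]{Federer}. Let $X_f$ be the complete space of short extensions of $f$. Steps 1 and 2 are variants of arguments in \cite[\S 4 and \S 6]{KSS}.

\smallskip
\noindent\textbf{Step 1: the set $C$.}
We claim that
\begin{equation}\label{e:free}
x\notin C\iff\text{there is $p\in\R^m$ with $|p-f(y)|<|x-y|$ for all }y\in K.
\end{equation}
If two extensions differ at $x$, the midpoint of their values is such a $p$. Conversely, if $p$ exists, all nearby points have the same property, and each is the value at $x$ of a short extension.

The set $C$ is closed. If $x$ lies outside the convex hull of $K$, let $x'$ be the nearest point of that hull. Then $p=F(x')$ satisfies \eqref{e:free} for any $F\in X_f$. So $C$ is compact.

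For $x\notin C$, the map equal to $f$ on $K$ and to $p$ on a small ball about $x$ is short. So it extends to an element of $X_f$ that is constant near $x$. Countably many such balls cover $\R^n\setminus C$. If $h_1,h_2,\dots$ are the corresponding extensions, then $h:=\sum_i2^{-i}h_i\in X_f$ is locally strictly short in $\R^n\setminus C$.

\smallskip
\noindent\textbf{Step 2: subsolutions are dense.}
Let $\Omega\subset\R^n\setminus C$ be open and bounded. The maps in $X_f$ that are locally strictly short in $\Omega$ form an admissible family. We show that its closure is $X_f$.

Let $F\in X_f$ and $0<\eta<1$, and choose $R$ with $K\cup\Omega\subset B_R(0)$. The radial map
\[
\Psi(x):=x-\eta\min\{(|x|-R)^+,2\}\frac{x}{|x|}
\]
is short, equals the identity on $B_R(0)$, and moves points by at most $2\eta$. On the annulus $R+1<|x|<R+2$ it satisfies $|D\Psi|\le1-\eta/(R+2)$. Take a cut-off $0\le\chi\le1$ that equals $1$ on $B_{R+1}(0)$ and $0$ outside $B_{R+2}(0)$, and put
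\[
F_t:=(1-t\chi)\,F\circ\Psi+t\chi\,h .
\]
For small $t>0$ we have $|DF_t|\le1$ on the annulus. On either side of it, $F_t$ is a convex combination of short maps with constant coefficients. So $F_t\in X_f$. It is locally strictly short in $\Omega$, and $|F_t-F|\le3\eta$ for small $t$.

Now exhaust $\R^n\setminus C$ by countably many such sets $\Omega$ and apply \S\ref{s:iso}. The typical $F\in X_f$ preserves the length of all continuous curves in $\R^n\setminus C$, and it satisfies \eqref{e:isochain} for every compact $Z\subset\R^n\setminus C$.

\smallskip
\noindent\textbf{Step 3: the upper bound.}
Let $F:\R^n\to\R^m$ be short, and let $g$ be its restriction to a compact set. A step of price $|p-q|$ can be subdivided along the segment $[p,q]$ into an $\eps$-chain of cost at most $|p-q|$. Every other step has length at most $\eps$, and its cost equals its price. Hence
\begin{equation}\label{e:upper}
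d_F\le\rho_g .
\end{equation}
In particular $d_F\le\rho_{\bar f}$ for all $F\in X_f$.

\smallskip
\noindent\textbf{Step 4: the lower bound.}
Let $F$ be typical as in Step 2. Fix $x,y\in\R^n$ and $\eps_0>0$, and write $\rho:=\rho_{\bar f,\eps_0}$. We must show that $\rho(x,y)\le d_F(x,y)$. It suffices to consider $\eps$-chains from $x$ to $y$ of cost at most $|x-y|+1$.

Choose $R$ with $C\cup\{x,y\}\subset B_R(0)$, and put $R':=R+|x-y|+2$. By \eqref{e:isochain}, crossing the annulus $R\le|\cdot|\le R'$ costs at least $|x-y|+2-o(1)$ as $\eps\to0$. So for small $\eps$ our chains stay in $\bar B_{R'}(0)$.

Write $C=C_1\cup\dots\cup C_k$ with sets of diameter at most $\eps_0$. For $\delta>0$ let $E_j$ be the open $\delta$-neighbourhood of $C_j$, and split the chain by Lemma \ref{l:blocks}. If a block of the first kind has endpoints $p,q\in E_j$, choose $p',q'\in C_j$ within $\delta$ of them. Then
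\[
\rho(p,q)\le2\delta+|F(p')-F(q')|\le4\delta+|F(p)-F(q)|\le4\delta+\text{cost of the block}.
\]
The blocks of the second kind lie in the compact set $Z:=\bar B_{R'}(0)\setminus\bigcup_jE_j$, which is disjoint from $C$. For them \eqref{e:isochain} gives
\[
\rho(p,q)\le|p-q|\le\omega_Z(\eps)+\text{cost of the block}.
\]
At most $2k$ steps join different blocks. Altogether,
\[
\rho(x,y)\le\text{cost of the chain}+4k\delta+(k+1)\,\omega_Z(\eps)+2k\eps .
\]
The number $k$ does not depend on $\delta$. Letting $\eps\to0$ and then $\delta\to0$ gives $\rho(x,y)\le d_F(x,y)$. Since $\eps_0$ was arbitrary, $d_F=\rho_{\bar f}$. The last assertion of the theorem follows, because $d_F(x,y)\le\rho_{\bar f}(x,y)\le|x-y|$ for all $F\in X_f$.\qed

\section{Generic restrictions}\label{s:res}

\begin{proof}[Proof of Theorem \ref{t:res}]
We may assume $K\neq\emptyset$. By Theorem \ref{t:ext} it suffices to show that, for the typical short map $f:K\to\R^m$, we have $C=K$ and $\rho_f$ is the Euclidean distance.

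For the first property, compare \cite[Proposition 7.1]{KSS}. Let $Z\subset\R^n\setminus K$ be compact. By \eqref{e:free} and compactness, the maps $f$ with $C\cap Z=\emptyset$ form an open set. It contains all $f$ with $\Lip(f)<1$, so it is dense. Exhausting $\R^n\setminus K$, we see that $C=K$ is typical.

For the second property we first show that $\rho_{f,\eps}(x,y)$ is continuous in $f$. Write $K$ as a union of $k$ sets of diameter at most $\eps$, and apply Lemma \ref{l:blocks} to a sequence from $x$ to $y$. Replace each block of the first kind by a single step. This does not increase the total price, because for a short extension $F$ of $f$ the price of any step from $p$ to $q$ is at least $|F(p)-F(q)|$. The new sequence has at most $2k$ points in $K$. Hence
\[
|\rho_{f,\eps}(x,y)-\rho_{f',\eps}(x,y)|\le4k\,\|f-f'\|_{C^0(K)}.
\]
So the sets $\{f:\rho_f(x,y)>|x-y|-1/j\}$ are open. By \eqref{e:upper} they contain the restrictions of all strong isometries of $\R^n$. These restrictions are dense, by Kirszbraun's theorem and Theorem \ref{t:iso}. Now intersect over $j\in\N$ and rational $x,y$, and note that $\rho_f$ is $1$-Lipschitz in each variable.
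\end{proof}

\section{Optimality}\label{s:opt}

\subsection{Rank-one extreme points cannot be avoided}
The next lemma is a standard compensated compactness argument, see \cite{Tartar}.

\begin{lemma}\label{l:stable}
Let $B\subset\R^{m\times n}$ be compact and convex, $A\in\ext_1B$ and $\eps>0$. There is $\delta>0$ with the following property. Let $w$ be Lipschitz on a ball of radius $r$, with $\dist(Dw,B)\le\delta$ a.e.\ and $|w(x)-Ax-b|\le\delta r$ for some $b\in\R^m$. Then $|Dw-A|<\eps$ on a set of positive measure.
\end{lemma}

\begin{proof}
Otherwise, after rescaling, there are maps $w_j$ on the unit ball with $w_j\to Ax$ uniformly, $\dist(Dw_j,B)\le1/j$ and $|Dw_j-A|\ge\eps$ a.e. Along a subsequence, the distributions of $Dw_j$ converge to a probability measure on $B$ with barycentre $A$.

The barycentre of its normalized restriction to any set of positive measure lies in $A+L(A)$, with $L(A)$ as in \eqref{e:L}. Hence the measure is supported in $A+L(A)$. If $\Pi$ is the orthogonal projection onto $L(A)^\perp$, it follows that $\Pi(Dw_j-A)\to0$ in $L^2$.

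Since $L(A)$ contains no matrix of rank one, $|\Pi(a\otimes\xi)|\ge c|a||\xi|$ for some $c>0$. By Plancherel's theorem, $\|D\ph\|_{L^2}\le C\|\Pi D\ph\|_{L^2}$ for compactly supported Lipschitz $\ph$. Taking $\ph=\chi\,(w_j-Ax)$ with a cut-off $\chi$, we get $Dw_j\to A$ in $L^2_{\rm loc}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:optimal}]
We work in charts. Put $y_0:=u(x_0)$ and $B:=\cB(x_0,y_0)$. Choose $\eps>0$ and an open neighbourhood $W$ of $(x_0,y_0)$ with $W\times B_\eps(A)\subset O$. Let $\delta$ be given by Lemma \ref{l:stable}, and pick $A'\in\inter B$ with $|A'-A|<\delta/2$. Shrink $W$ so that, for $(x,y)\in W$, the set $\cB(x,y)$ lies within $\delta$ of $B$ and contains $A'$ in its interior.

By Lemma \ref{l:smooth} we may replace $u$ by a nearby subsolution that is smooth near $x_0$ and has $(x_0,u(x_0))\in W$. Take a logarithmic cut-off $0\le\chi\le1$ that equals $1$ near $x_0$, has small support, and has $|x-x_0||\nabla\chi|$ uniformly small. Put
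\[
u'(x):=u(x)+\chi(x)\,(A'-Du(x_0))(x-x_0).
\]
On the support of $\chi$, the gradient $Du'$ is as close as we wish to the segment $[Du(x_0),A']\subset\inter\cB(x_0,u(x_0))$. So $u'\in\cS$, and $u'$ is close to $u$.

Since $Du'(x_0)=A'$, there is a small closed ball near $x_0$, of radius $r$, over which the graph of $u'$ lies in $W$ and $|u'(x)-Ax-b|\le\delta r/2$ for some $b$. Let $w\in\cX$ be close enough to $u'$. On this ball its graph lies in $W$ and $|w(x)-Ax-b|\le\delta r$. Also $\dist(Dw,B)\le\delta$ a.e.\ there, because this convex condition passes to uniform limits of subsolutions. Lemma \ref{l:stable} concludes the proof.
\end{proof}

As an application, in equal dimensions the theorem of \cite{KSS} holds for Euclidean norms only. Related negative results for the measure of the image are in \cite{BT}.

\begin{corollary}
Let $X$ and $Y$ be $n$-dimensional normed spaces, not both Euclidean, and let $M\subset X$ be a closed solid ellipsoid. Then the maps that preserve the length of rectifiable curves are nowhere dense among the $1$-Lipschitz maps $M\to Y$.
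\end{corollary}

\begin{proof}
Let $B$ be the set of linear contractions $X\to Y$. We recall the familiar argument that not all its extreme points are isometries. Fix an extreme point $y$ of the unit ball of $Y$. For a unit vector $x\in X$, the set $\{A\in B:Ax=y\}$ is a non-empty closed face of $B$, so it contains an extreme point $A_x$. If all $A_x$ were isometries, the maps $A_{x'}^{-1}A_x$ would show that the linear isometries of $X$ act transitively on its unit sphere. This compact group preserves an inner product, so $X$ would be Euclidean, and so would $Y$.

Thus some $A\in\ext_1B$ is not an isometry. A length-preserving map has isometric differential a.e., by Fubini's theorem on lines in a countable dense set of directions. Now apply Proposition \ref{p:optimal} to the family of all subsolutions on $M$, whose closure consists of all $1$-Lipschitz maps.
\end{proof}

\subsection{Proof of Proposition \ref{p:counter}}
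Write $3\times2$ matrices as triples of rows, put $e:=(1,0)$, and let
\[
K:=\{(e,p,0),\ (-e,0,p):\ p\in\{-1,1\}^2\}.
\]

\noindent\textbf{Step 1: solutions almost everywhere.}
Let $u_1=u_1(x_1)$ be a sawtooth function with slopes $\pm1$ and small amplitude. Cover each strip where $u_1'=1$, up to a null set, by disjoint small squares $\{|x-z|_1<r\}$ contained in the strip. On each square put $u_2:=r-|x-z|_1$, and put $u_2:=0$ elsewhere. Define $u_3$ in the same way using the strips where $u_1'=-1$. Then $u$ is Lipschitz and uniformly small, and $Du\in K$ a.e.

\smallskip
\noindent\textbf{Step 2: no fine solutions.}
Suppose that $u$ is a fine solution of $K_\eps$ with $|u|\le\eps$. Below, $C$ denotes absolute constants. Let $v$ be a mollification of $u$, and put $a:=\de_1v_1$. Since $Dv$ lies in the convex hull of $K_\eps$, its entries are bounded by $1+\eps$, and
\[
|\de_2v_1|\le\eps,\qquad\max\{|\de_2v_2|,|\de_2v_3|\}\le\frac{1+|a|}2+2\eps .
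\]
Consider the curve $\gamma(t)=(g(t),t)$, $t\in[0,1]$, where $g(0)=0$ and $g'=\sqrt\eps\,a(\gamma)$. Then
\[
2\eps\ge\int_0^1(v_1\circ\gamma)'\,dt\ge\sqrt\eps\int_0^1a(\gamma)^2\,dt-\eps ,
\]
so $\int_0^1|a(\gamma)|\,dt\le C\eps^{1/4}$. Hence the length of $(v_2,v_3)\circ\gamma$ in the maximum norm is at most $\frac12+C\eps^{1/4}$.

Let the mollification parameter tend to zero. By compactness and lower semicontinuity of length, we obtain a curve $\gamma(t)=(g(t),t)$ with $|g'|\le2\sqrt\eps$ for which $(u_2,u_3)\circ\gamma$ obeys the same bound. But by \eqref{e:fine} the speed of $(u_2,u_3)\circ\gamma$ in the maximum norm is at least $1-C\sqrt\eps$ a.e. This is a contradiction for small $\eps$.\qed

\begin{remark}
The example also shows that in Theorem \ref{t:general} it is not enough to assume (T) for $V=\R^n$. Let $U$ be the set of matrices at entrywise distance less than $\eps/2$ from
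\[
\{(e,p,0),\ (-e,0,p):\ p\in[-1,1]^2\}\cup\{(te,0,0):\ |t|\le1\}.
\]
Every matrix in $U\setminus K_\eps$ has an entry that can be moved by $\eps/2$ in both directions within $U$. So $(U,K_\eps)$ satisfies (T) for $V=\R^2$. The zero map is a subsolution, and yet it is not a limit of fine solutions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACP}
G.~Alberti, M.~Cs\"ornyei and D.~Preiss.
\newblock Structure of null sets in the plane and applications.
\newblock In {\em European Congress of Mathematics}, pages 3--22. Eur. Math. Soc., Z\"urich, 2005.

\bibitem{AM}
G.~Alberti and A.~Marchese.
\newblock On the differentiability of Lipschitz functions with respect to measures in the Euclidean space.
\newblock {\em Geom. Funct. Anal.}, 26:1--66, 2016.

\bibitem{BT}
D.~Bate and J.~Tak\'a\v c.
\newblock Typical Lipschitz images of rectifiable metric spaces.
\newblock arXiv:2306.07943.

\bibitem{Brehm}
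U.~Brehm.
\newblock Extensions of distance reducing mappings to piecewise congruent mappings on $\R^m$.
\newblock {\em J. Geom.}, 16:187--193, 1981.

\bibitem{BF}
A.~Bressan and F.~Flores.
\newblock On total differential inclusions.
\newblock {\em Rend. Sem. Mat. Univ. Padova}, 92:9--16, 1994.

\bibitem{DM}
B.~Dacorogna and P.~Marcellini.
\newblock {\em Implicit partial differential equations}.
\newblock Birkh\"auser, Boston, 1999.

\bibitem{DS}
C.~De~Lellis and L.~Sz\'ekelyhidi Jr.
\newblock The Euler equations as a differential inclusion.
\newblock {\em Ann. of Math. (2)}, 170:1417--1436, 2009.

\bibitem{Federer}
H.~Federer.
\newblock {\em Geometric measure theory}.
\newblock Springer, New York, 1969.

\bibitem{Gromov}
M.~Gromov.
\newblock {\em Partial differential relations}.
\newblock Springer, Berlin, 1986.

\bibitem{Kechris}
A.~S. Kechris.
\newblock {\em Classical descriptive set theory}.
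\newblock Springer, New York, 1995.

\bibitem{Kirchheim}
B.~Kirchheim.
\newblock Rigidity and geometry of microstructures.
\newblock Habilitation thesis, Univ. Leipzig, 2003.

\bibitem{KSS}
B.~Kirchheim, E.~Spadaro and L.~Sz\'ekelyhidi Jr.
\newblock Equidimensional isometric maps.
\newblock arXiv:1408.6737, 2014.

\bibitem{Kuiper}
N.~H. Kuiper.
\newblock On $C^1$-isometric imbeddings. I, II.
\newblock {\em Indag. Math.}, 17:545--556, 683--689, 1955.

\bibitem{MS}
S.~M\"uller and V.~\v Sver\'ak.
\newblock Convex integration for Lipschitz mappings and counterexamples to regularity.
\newblock {\em Ann. of Math. (2)}, 157:715--742, 2003.

\bibitem{Nash}
J.~Nash.
\newblock $C^1$ isometric imbeddings.
\newblock {\em Ann. of Math. (2)}, 60:383--396, 1954.

\bibitem{Petrunin}
A.~Petrunin.
\newblock On intrinsic isometries to Euclidean space.
\newblock {\em St. Petersburg Math. J.}, 22:803--812, 2011. Numbering as in arXiv:1003.5621.

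\bibitem{Tartar}
L.~Tartar.
\newblock Compensated compactness and applications to partial differential equations.
\newblock In {\em Nonlinear analysis and mechanics: Heriot-Watt Symposium, Vol. IV}, pages 136--212. Pitman, 1979.

\bibitem{Thurston}
W.~Thurston.
\newblock The theory of foliations of codimension greater than one.
\newblock {\em Comment. Math. Helv.}, 49:214--231, 1974.

\bibitem{Zhang}
K.~Zhang.
\newblock On the structure of quasiconvex hulls.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 15:663--686, 1998.

\end{thebibliography}

\end{document}
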